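# Three-body and N-body problems with a cosmological constant: the limiting angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two bodies in the presence of a cosmological constant Λ can stay together only if their angular momentum does not exceed a limiting value. We extend this limit to larger systems, which have no one-dimensional effective potential. For three bodies with arbitrary masses we find it exactly: it is reached by a rotating Euler line with the lightest body in the middle. For N bodies we obtain an explicit upper bound in terms of the entropy of the masses. For equal masses and fixed total mass, this bound grows as (ln N)^{2/3} and is asymptotically within 5% of the true limit. The same upper bounds hold for any expansion law of the universe, with the de Sitter rate replaced by the mean Hubble rate. A triple model of the Local Group serves as an illustration.

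**Keywords:** galaxy groups; three-body problem; N-body problem; cosmological constant.

## 1. Introduction

Bisnovatyi-Kogan and Merafina [1] showed that two bodies of total mass $M$ and reduced mass $\mu$ have finite motions only for angular momenta up to

$$L_{lim}=(3/4)^{2/3}\,\mu\,(GM)^{2/3}(\Lambda c^2)^{-1/6}. \tag{1}$$

The test-particle form of this limit appears in Ref. [2], and non-circular orbits are treated in Refs. [3,4]. Bound pairs in other expanding backgrounds were studied in Refs. [5–8], and triple galaxies with Λ were modelled numerically in Ref. [9]. We know of no proof that a limit such as (1) exists for three or more bodies.

The difficulty is that a close pair can make the potential energy arbitrarily large at any overall size. Sundman's inequality and its refinements [10,11] then give no upper bound on the angular momentum. Here we introduce a different measure of size, which gives little weight to the inner motion of close subsystems. We prove that it obeys the radial equation of the *two-body* problem as an inequality.

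The definition of this size resembles the order-constrained penalties used in statistics [12]. Its estimate for N bodies borrows the idea of growing and merging balls from the theory of Ginzburg–Landau vortices [13].

## 2. Quasi-Newtonian equations of the N-body problem with Λ

Consider point masses $m_i$ at positions $\mathbf x_i\in\mathbb R^3$, with total mass $M$ and centre of mass at the origin. For configurations $x,y$ put

$$\langle x,y\rangle=\sum_i m_i\,\mathbf x_i\cdot\mathbf y_i,\qquad I=\langle x,x\rangle,\qquad U=\sum_{i<j}\frac{Gm_im_j}{r_{ij}},$$

where $r_{ij}=|\mathbf x_i-\mathbf x_j|$. In a background with scale factor $a(t)$ the equations of motion are [7]

$$\ddot x=\nabla U+\frac{\ddot a}{a}\,x , \tag{2}$$

with the gradient taken in the product $\langle\,,\rangle$. We assume only that $a$ is positive and twice continuously differentiable. The problem with a cosmological constant corresponds to

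$$a=e^{Ht},\qquad H^2=\Lambda c^2/3 .$$

A *motion* is a collision-free solution of (2) defined for all $t\ge0$. It is *finite* if $I(t)$ is bounded. Neither planarity nor periodicity is assumed.

## 3. Integrals of motion and limiting angular momentum

The angular momentum $\mathbf L=\sum m_i\mathbf x_i\times\dot{\mathbf x}_i$ is conserved for every $a(t)$. We write $L=|\mathbf L|$.

### 3.1. Rigid rotation

Critical points of $U\sqrt I$ are called central configurations. We use two classical facts [14].

- Each ordering of the bodies on a line has one central configuration, up to scale. It minimizes $U\sqrt I$ among collinear configurations with that ordering.
- For three bodies, the only central configurations are Euler's three lines and Lagrange's equilateral triangle. The triangle gives the absolute minimum of $U\sqrt I$.

Take a collinear central configuration with $U\sqrt I=K$, so that $\nabla U=-KI^{-3/2}x$. For constant Λ it can rotate rigidly about a perpendicular axis with angular velocity $\Omega$ when $\Omega^2+H^2=KI^{-3/2}$. Then

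$$L=\Omega I=K^{2/3}\,\Omega\,(\Omega^2+H^2)^{-2/3}.$$

This takes all values from zero to its maximum at $\Omega^2=3H^2$, which is

$$L_*(K,H)=\frac{\sqrt3}{2}\,\frac{K^{2/3}}{(2H)^{1/3}}=\Big(\frac34\Big)^{2/3}\frac{K^{2/3}}{(\Lambda c^2)^{1/6}} . \tag{3}$$

For two bodies $K=GM\mu^{3/2}$, and (3) reduces to (1).

### 3.2. General finite motions

**Theorem 1 (three bodies).** *Let $m_2$ be the smallest of three arbitrary masses, and put*

$$K_E=G\min_{s>0}\Big(m_1m_2+\frac{m_2m_3}{s}+\frac{m_1m_3}{1+s}\Big)\sqrt{\frac{m_1m_2+m_2m_3s^2+m_1m_3(1+s)^2}{M}} .$$

*For constant $\Lambda>0$, a finite motion with angular momentum $L$ exists if and only if $L\le L_*(K_E,H)$.*

The number $K_E$ is the value of $U\sqrt I$ on the Euler line with ordering 1–2–3. The "if" part therefore follows from Sec. 3.1.

**Theorem 2 (N bodies).** *For constant $\Lambda>0$, every finite motion satisfies $L\le L_*(K_N,H)$, where*

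$$K_N=G\sigma\sqrt{\frac{M^3-\sum_i m_i^3}{12}},\qquad \sigma=\sum_i m_i\ln\frac{M}{m_i}. \tag{4}$$

*For equal masses one may take the smaller value $\sigma=M\sum_{k=2}^N 1/k$.*

With the latter choice, $K_N$ is the value of $U\sqrt I$ for $N$ equally spaced bodies on a line. The accuracy of this bound is examined in Sec. 6.

**Theorem 3 (any expansion law).** *Let $K=K_N$. For three bodies one may take $K=K_E$, and for two bodies $K=GM\mu^{3/2}$. For every $a(t)$ and every motion with $L>0$ there is a constant $C_0>0$ such that*

$$\sqrt{I(t)}\ \ge\ C_0\,a(t)\,e^{-H_*t},\qquad H_*=\frac{3\sqrt3}{16}\,\frac{K^2}{L^3}. \tag{5}$$

*In particular, if $\bar H=\limsup_{t\to\infty}t^{-1}\ln a(t)$ is positive, a finite motion has $L\le L_*(K,\bar H)$.*

The last statement is the inequality $\bar H\le H_*$ solved for $L$. Taking $a=e^{Ht}$ gives the upper bounds in Theorems 1 and 2, so it remains to prove (5). For two and three bodies the rate $H_*$ cannot be lowered, because the limiting rotation of Sec. 3.1 has constant $I$ and $H=H_*$.

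## 4. Reduction to one radial inequality

### 4.1. The size of the system

A group $B$ is a nonempty set of bodies, with mass $M_B$ and centre of mass $\mathbf X_B$. We assign to each group a reference moment of inertia $J(B)$, to be chosen in Sec. 5. It is zero for a single body, and its value for the whole system is denoted by $J$.

For a collection $S$ of disjoint groups with union $B$, put

$$V(S)=\sum_{C\in S}M_C|\mathbf X_C-\mathbf X_B|^2,\qquad \Delta(S)=J(B)-\sum_{C\in S}J(C).$$

We require $\Delta(S)>0$ whenever $S$ has at least two members.

A *hierarchy* is a family of groups, called nodes, each with at least two bodies. It contains the whole system, and any two nodes are nested or disjoint. The *children* of a node $B$ are the maximal nodes strictly inside it, together with its remaining single bodies. Write $V_B,\Delta_B$ for the values of $V,\Delta$ on the children of $B$. Then $\sum V_B=I$ and $\sum\Delta_B=J$.

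Define the size $g(x)$ by

$$\frac{J}{3}\,g(x)^3=\max\ \sum_B\Big(\frac12 z_BV_B-\frac16z_B^3\Delta_B\Big). \tag{6}$$

The maximum is over all hierarchies and all numbers $z_B\ge0$ such that no node has a larger $z$ than its parent. It is attained, and $g(sx)=sg(x)$ for $s>0$.

Fix a collision-free $x$ and a maximizer. A node with the same $z$ as its parent can be deleted without changing the sum, so we may assume that $z$ increases strictly from child to parent. A node with $z_B=0$ would then have only single bodies as children. It would have $V_B>0$, and raising $z_B$ would increase the sum. Hence all $z_B$ are positive and can be varied freely.

We can also join a proper collection $S$ of at least two children of $B$ into a new node, with $z$ slightly below $z_B$. These two variations give

$$V_B=z_B^2\Delta_B,\qquad V(S)\ge z_B^2\Delta(S)\quad\text{for every collection $S$ of children of }B. \tag{7}$$

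Let $(\Pi_Bx)_i=\mathbf X_C-\mathbf X_B$ if body $i$ lies in the child $C$ of $B$, and let it be zero if $i\notin B$. The $\Pi_B$ are mutually orthogonal projections with sum 1, and $\langle x,\Pi_Bx\rangle=V_B$. Put $Z=\sum z_B\Pi_B$. From (6), (7) and Hölder's inequality,

$$\langle x,Zx\rangle=\sum z_B^3\Delta_B=Jg^3,\qquad \langle x,Z^{-1}x\rangle=\sum z_B\Delta_B\le Jg . \tag{8}$$

Likewise $I=\sum z_B^2\Delta_B\le Jg^2$. Also $z_B^2\le I/\Delta_{\min}$, where $\Delta_{\min}$ is the least positive value of $\Delta$, so that $Jg^3\le I^{3/2}\Delta_{\min}^{-1/2}$. Thus $g$ and $\sqrt I$ are comparable, with constants that do not depend on the configuration.

Finally, use the maximizer for $x$ as a trial choice in (6) for the configuration $y\,g(x)/g(y)$. This gives

$$g(y)^2\ge\langle y,Ay\rangle,\qquad A=\frac{Z}{Jg(x)}, \tag{9}$$

with equality at $y=x$.

### 4.2. The radial inequality

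The attraction acting on the size is measured by

$$F=-\langle Zx,\nabla U(x)\rangle .$$

In Sec. 5 we prove that, for a suitable choice of $J(B)$,

$$F\le U_0=K/\sqrt J\quad\text{for every collision-free }x. \tag{10}$$

We first derive Theorem 3 from this estimate.

The operators $A$ are uniformly bounded, by (8). By (9), on a compact time interval $g(x(t))^2$ is a supremum of functions with uniformly bounded second derivatives. It is therefore a convex function plus a smooth one, and is twice differentiable at almost every time.

At such a time, keep $A$ fixed and compare the two sides of (9) along the motion. We obtain $g\dot g=\langle\dot x,Ax\rangle$ and

$$g\ddot g+\dot g^2\ \ge\ \langle\dot x,A\dot x\rangle+\frac{\ddot a}{a}g^2-\frac{F}{Jg}.$$

Put $v=\dot x-(\dot g/g)x$, so that $\langle v,Av\rangle=\langle\dot x,A\dot x\rangle-\dot g^2$. If $\mathbf n$ is a unit vector along $\mathbf L$, then $L=\langle\mathbf n\times x,v\rangle$. The projections $\Pi_B$ commute with $\mathbf n\times$. The Cauchy–Schwarz inequality and (8) therefore give

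$$L^2\le\langle x,A^{-1}x\rangle\langle v,Av\rangle\le J^2g^2\langle v,Av\rangle .$$

With (10), we arrive at

$$\boxed{\ \ddot g\ \ge\ \frac{l^2}{g^3}-\frac{\kappa}{g^2}+\frac{\ddot a}{a}\,g\ },\qquad l=\frac LJ,\quad\kappa=\frac{U_0}{J}. \tag{11}$$

For two bodies, the choice $J=\mu$ gives $g=r_{12}$ and $F=Gm_1m_2$. Then (10) holds with $\kappa=GM$, and (11) is the exact radial equation of Ref. [1].

### 4.3. Arbitrary expansion law

Let $h=\dot a/a$ and $p=g\dot g-hg^2$, using right derivatives. Since $\ddot a/a=\dot h+h^2$, we have almost everywhere

$$\frac{d}{dt}\ln\frac ga=\frac p{g^2},\qquad \dot p\ge\frac{p^2+l^2}{g^2}-\frac\kappa g .$$

Take $\theta=\sqrt3/(2l)$. For every $p$,

$$\theta(p^2+l^2)+p\ge\theta l^2-\frac1{4\theta}=\frac l{\sqrt3}.$$

Consequently

$$\theta\dot p+\frac p{g^2}\ \ge\ \frac{l}{\sqrt3\,g^2}-\frac{\theta\kappa}{g}\ \ge\ -\frac{3\sqrt3}{16}\frac{\kappa^2}{l^3}=-H_* . \tag{12}$$

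Consider the function

$$Q(t)=\theta\min(p,0)+\ln(g/a)+H_*t .$$

Its derivative is nonnegative almost everywhere. Where $p<0$ this is (12), and where $p\ge0$ the derivative equals $p/g^2+H_*$.

Locally, $p$ is a nondecreasing function plus a Lipschitz function, and so is $Q$. Any jump or singular part of $Q$ is thus increasing, and $Q$ itself is nondecreasing. Hence

$$\ln(g/a)+H_*t\ge Q(t)\ge Q(0).$$

Since $g$ is comparable with $\sqrt I$, this proves (5), given (10).

## 5. Estimate of the attraction

### (a) Three bodies

Fix any $J>0$ and scale the three Euler lines to $I=J$. Let $U_0$ be the largest of their three values of $U$.

For each pair of bodies, take as reference the Euler line on which the lighter member of the pair is in the middle (either member, if their masses are equal). Define $J(\text{pair})$ as the moment of inertia of the pair about its own centre of mass on that line. It lies strictly between $0$ and $J$, as required.

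Consider a pair, labelled $\{1,2\}$ with $m_2\le m_1$. Introduce

$$\mathbf r=\mathbf x_2-\mathbf x_1,\qquad \mathbf R=\mathbf x_3-\mathbf X_{12},\qquad \alpha=\frac{m_2}{m_1+m_2}\le\beta=\frac{m_1}{m_1+m_2},$$

and let $\gamma$ be the angle between $\mathbf r$ and $\mathbf R$. On the reference line $\gamma=0$, and the lengths $r_*,R_*$ satisfy $\beta r_*<R_*$. Whenever $\beta r<R$, the Legendre expansion gives

$$U=\frac{Gm_1m_2}{r}+Gm_3\sum_{k\ge0}b_k\frac{r^k}{R^{k+1}}P_k(\cos\gamma),\qquad b_k=m_2\beta^k+m_1(-\alpha)^k . \tag{13}$$

All $b_k$ are nonnegative, because $m_2\beta=m_1\alpha$ and $\beta\ge\alpha$.

*The hierarchy contains the pair.* Let $z_1$ belong to the pair and $z_2$ to the whole system, with $\zeta=z_1/z_2\le1$. By (7), $r=z_1r_*$ and $R=z_2R_*$. Since $F=-(z_1r\,\partial_r+z_2R\,\partial_R)U$, we find

$$F=\frac{Gm_1m_2}{r_*}+Gm_3\sum_{k\ge0}\big[(k+1)\zeta^k-k\zeta^{k+1}\big]\,b_k\frac{r_*^k}{R_*^{k+1}}P_k(\cos\gamma). \tag{14}$$

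The square bracket lies in $[0,1]$, and $P_k\le1$. Hence $F$ is at most the value of $U$ on the reference line, and $F\le U_0$.

*The hierarchy has a single node.* Then $Z=z$ is a number and $F=U(y)$, where $y=x/z$. By (7), $y$ belongs to the compact set on which $I=J$ and each mutual distance is at least the reference distance of that pair. Consider a maximum point of $U$ on this set.

If some distance equals its reference value there, then $r=r_*$ and $R=R_*$ for that pair, and (13) gives $U\le U_0$. Otherwise the point is a critical point of $U$ on the sphere $I=J$. It is then an Euler line or the Lagrange triangle, and again $U\le U_0$.

Thus $F\le U_0$ in all cases. It remains to identify $U_0$. Let $m_2$ be the smallest mass, and start from the Euler line 1–2–3. Reverse the pair $\{1,2\}$ about its centre of mass. This gives the ordering 2–1–3, preserves $I$, and by (13) does not increase $U$. The Euler line 2–1–3 minimizes $U$ in its ordering, so its value is no larger than that of 1–2–3. The same argument applies to the pair $\{2,3\}$.

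Hence $U_0\sqrt J=K_E$. This proves (10) with $K=K_E$, and with it Theorem 1.

### (b) Any number of bodies

We now choose

$$J(B)=\frac1{12}\Big(M_B^3-\sum_{i\in B}m_i^3\Big),\qquad\text{so that}\qquad \Delta(S)=\frac1{12}\Big(M_S^3-\sum_{C\in S}M_C^3\Big),$$

where $M_S$ is the total mass of $S$. We must prove $F\le G\sigma$.

Call a system $S$ of at least two point masses $(M_C,\mathbf X_C)$ *$z$-tight* if $V(S')\ge z^2\Delta(S')$ for all subcollections $S'$, with equality for $S'=S$. By (7), the children of a node $B$ form a $z_B$-tight system.

We compare a group of mass $M'$ with a *bar* $\nu_{M'}$, which is a measure on the line. For general masses, the bar is Lebesgue measure on $[-M'/2,M'/2]$. For equal masses $m$, it consists of $M'/m$ atoms of mass $m$ at spacing $m$, centred at zero. In this second case all group masses below are multiples of $m$.

For $D\ge(M'+M'')/2$, define the interaction of two bars by

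$$W(D;M',M'')=\iint\frac{d\nu_{M'}(u)\,d\nu_{M''}(u')}{D+u+u'} .$$

It is continuous up to contact, where $D=(M'+M'')/2$. Beyond contact it is smooth, with $W'<0$ and $W''>0$. At contact, direct integration or summation gives

$$W=\mathcal E(M'+M'')-\mathcal E(M')-\mathcal E(M''), \tag{15}$$

where $\mathcal E(M')=M'\ln M'$ in the first case and $\mathcal E(M')=M'\sum_{k=1}^{M'/m}1/k$ in the second. In both cases $\sigma=\mathcal E(M)-\sum\mathcal E(m_i)$. We omit the mass arguments of $W$ when they are clear.

**Lemma 1.** *Let $S$ be $z$-tight, with centre of mass $\mathbf X_S$. For distinct members $C,C'$,*

$$|\mathbf X_C-\mathbf X_{C'}|\ge\tfrac z2(M_C+M_{C'}),\qquad |\mathbf X_C-\mathbf X_S|\le\tfrac z2(M_S-M_C). \tag{16}$$

*For a unit vector $\mathbf n$, put $\xi_C=\mathbf n\cdot(\mathbf X_C-\mathbf X_S)$. Then for every continuous convex function $\psi$ on $[-zM_S/2,zM_S/2]$,*

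$$\sum_C\int\psi(\xi_C+zu)\,d\nu_{M_C}(u)\le\int\psi(zu)\,d\nu_{M_S}(u). \tag{17}$$

*Proof.* The first inequality in (16) is the condition $V\ge z^2\Delta$ for a pair.

Split $S$ into two parts $S',S''$, of masses $s$ and $M_S-s$ and reduced mass $\mu'$. Then

$$V(S)=V(S')+V(S'')+\mu'|\mathbf X_{S'}-\mathbf X_{S''}|^2,$$

$$\Delta(S)=\Delta(S')+\Delta(S'')+\mu'M_S^2/4 .$$

Tightness gives $|\mathbf X_{S'}-\mathbf X_{S''}|\le zM_S/2$, that is,

$$\Big|\sum_{C\in S'}M_C(\mathbf X_C-\mathbf X_S)\Big|\le\tfrac z2\,s(M_S-s). \tag{18}$$

This contains the second inequality in (16).

For (17) we use the Hardy–Littlewood–Pólya criterion [15]. Consider two compactly supported measures on the line with equal mass and mean. Suppose that, for each $s$, the largest first moment of a part of mass $s$ is no greater for the first measure than for the second. Then the integral of every convex function is no greater for the first. For measures made of equal atoms, it suffices to test parts made of whole atoms.

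For the measure on the right of (17), the largest moment is $zs(M_S-s)/2$. A part of the measure on the left that takes mass $s_C$ from bar $C$ has moment at most

$$\sum_C\big[s_C\xi_C+\tfrac z2s_C(M_C-s_C)\big].$$

Subtract $zs(M_S-s)/2$, with $s=\sum s_C$. The terms $s_C^2$ cancel, so the difference is affine in each $s_C$. Its maximum therefore occurs when each $s_C$ is $0$ or $M_C$. There it is nonpositive by (18). ∎

Suppose that a further mass $(M_0,\mathbf X_0)$ lies at distance $D\ge z(M_S+M_0)/2$ from $\mathbf X_S$. Take $\mathbf n$ along $\mathbf X_S-\mathbf X_0$. Then

$$|\mathbf X_C-\mathbf X_0|\ge D+\xi_C\ge z(M_C+M_0)/2 .$$

Use the monotonicity of $W$, and apply (17) to $\psi(u)=\int z\,d\nu_{M_0}(u')/(D+u+zu')$. This gives the *merging inequality*

$$\sum_{C\in S}W\big(|\mathbf X_C-\mathbf X_0|/z;M_C,M_0\big)\le W(D/z;M_S,M_0). \tag{19}$$

The case of contact follows by continuity.

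**Lemma 2.** *For a $z$-tight system,*

$$\sum_{\{C,C'\}}W\big(|\mathbf X_C-\mathbf X_{C'}|/z\big)\le\mathcal E(M_S)-\sum_C\mathcal E(M_C). \tag{20}$$

*Proof.* Scale to $z=1$ and use induction on the number of members. Two members are in contact, so (20) is (15).

For three or more, maximize the left side over the compact set of tight systems with the given masses and $\mathbf X_S=0$. We claim that at a maximum some proper subcollection with at least two members has $V=\Delta$. Suppose not. Then all small deformations that preserve $V(S)$ are allowed, and no pair is in contact.

If the points are not collinear, choose two orthogonal directions in their span. Stretch these by $\sqrt{1+\epsilon k_1}$ and $\sqrt{1-\epsilon k_2}$, with $k_1,k_2>0$ chosen to preserve $V(S)$. The squared distances are affine in $\epsilon$ and are not all constant. Since $W$ is a strictly convex function of $D^2$, there is no maximum at $\epsilon=0$.

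If the points are collinear, choose a configuration $Y$ on the same line with centre of mass zero, orthogonal to $X$ in the mass product and of equal norm. This is possible with at least three members. Along $X\cos\epsilon+Y\sin\epsilon$, the second derivative of the sum at $\epsilon=0$ is

$$\sum_{\{C,C'\}}\big[W''(D_{CC'})\,|\mathbf Y_C-\mathbf Y_{C'}|^2-D_{CC'}W'(D_{CC'})\big]>0,$$

where $D_{CC'}=|\mathbf X_C-\mathbf X_{C'}|$. Again there is no maximum, and the claim is proved.

Let $S'$ be such a subcollection. It is tight. Replace it by one mass at its centre of mass. For each collection containing $S'$, this lowers $V$ and $\Delta$ by the same amount, so the new system is also tight. By (16) for the new system, (19) applies. Hence the replacement does not lower the interaction of $S'$ with the other members. Adding the induction hypotheses for $S'$ and for the new system gives (20). ∎

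**The estimate of $F$.** For $\rho>0$, partition the bodies into *blocks*: the maximal nodes with $z_B\le\rho$, and the remaining single bodies. Attach to each block the ball with centre $\mathbf X_B$ and radius $\rho M_B/2$.

By (16), at $\rho=z_B$ the balls of the children of $B$ have disjoint interiors and lie inside the ball of $B$. Following two distinct blocks up to their first common node, we see that their balls are disjoint. Each ball also contains the bodies of its block.

Apply (17) successively, starting from single bodies, for which Jensen's inequality applies. Stretching a symmetric bar can only increase the integral of a convex function. Hence every block satisfies

$$\sum_{i\in B}m_i\,\psi\big(\mathbf n\cdot(\mathbf x_i-\mathbf X_B)\big)\le\int\psi(\rho u)\,d\nu_{M_B}(u). \tag{21}$$

Let $\mathbf X_i(\rho)$ be the centre of the block containing body $i$. The definition of $Z$ gives $(Zx)_i=\int_0^\infty\mathbf X_i(\rho)\,d\rho$. Therefore $F=G\int_0^\infty T(\rho)\,d\rho$, where

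$$T=\sum_{\{B,B'\}}\ \sum_{i\in B,\,j\in B'}m_im_j\frac{(\mathbf X_B-\mathbf X_{B'})\cdot(\mathbf x_i-\mathbf x_j)}{r_{ij}^3}.$$

For one pair of blocks write $\mathbf X_B-\mathbf X_{B'}=D\mathbf n$. The projections $\mathbf n\cdot(\mathbf x_i-\mathbf x_j)$ are positive and at most $r_{ij}$. Using (21) for each block, the contribution of this pair to $T$ is at most

$$\sum_{i,j}\frac{m_im_jD}{[\mathbf n\cdot(\mathbf x_i-\mathbf x_j)]^2}\le\iint\frac{D\,d\nu_{M_B}(u)\,d\nu_{M_{B'}}(u')}{(D+\rho u+\rho u')^2}=\frac{\partial}{\partial\rho}W(D/\rho).$$

Thus, between consecutive values $z_B$, we have $T\le d\Phi/d\rho$, where

$$\Phi(\rho)=\sum_{\{B,B'\}}W\big(|\mathbf X_B-\mathbf X_{B'}|/\rho\big).$$

The function $\Phi$ tends to zero as $\rho\to0$, and it vanishes once all bodies form one block. So $\int T\,d\rho$ is at most the total drop of $\Phi$ at the mergers.

When a node $B$ is formed, the interaction of its children with the other blocks does not decrease, by (19). Only their mutual interaction is lost. By Lemma 2, the drop is at most $\mathcal E(M_B)-\sum_C\mathcal E(M_C)$. Nodes with equal $z$ are disjoint and can be formed one at a time.

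The sum over all nodes telescopes, and we obtain

$$F\le G\Big[\mathcal E(M)-\sum_i\mathcal E(m_i)\Big]=G\sigma .$$

This is (10) with $K=K_N$. Theorems 2 and 3 are proved.

## 6. Non-dimensional limit for equal masses

Let $L_N$ be the supremum of $L$ over finite motions of $N$ equal masses $m=M/N$, at constant Λ. We show that, as $N\to\infty$,

$$\Big(\frac9{125}\Big)^{1/3}-o(1)\ \le\ \frac{L_N}{L_*(GM^{5/2}\ln N,\,H)}\ \le\ \Big(\frac1{12}\Big)^{1/3}+o(1). \tag{22}$$

The ratio of the two constants is $(125/108)^{1/3}<1.05$.

The upper bound is Theorem 2. For the lower bound, by Sec. 3.1 it suffices to bound $U\sqrt I$ from below for all collinear configurations $x_1<\dots<x_N$. Write $\|x\|^2=\sum x_i^2$.

Let $\tau\ge0$ be continuously differentiable on $[0,1]$ and vanish at both ends. For $1\le d<N$ put $n=N-d+1$. Let $w_i=\tau(i/n)$ for $0\le i\le n$, and $w_i=0$ otherwise. By the Cauchy–Schwarz and triangle inequalities,

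$$\sum_{i=1}^{N-d}\frac1{x_{i+d}-x_i}\ \ge\ \frac{(\sum\sqrt{w_i})^2}{\sum_kx_k(w_{k-d}-w_k)}\ \ge\ \frac{(\sum\sqrt{w_i})^2}{d\,\|x\|\,[\sum(w_{i+1}-w_i)^2]^{1/2}} .$$

As $n\to\infty$, the right side is $(\lambda+o(1))\,n^{5/2}/(d\|x\|)$, where

$$\lambda=\frac{\big(\int_0^1\sqrt\tau\,du\big)^2}{\big(\int_0^1\tau'^2\,du\big)^{1/2}} .$$

Sum over $d\le\delta N$, let $N\to\infty$, and then let $\delta\to0$. This gives

$$U\sqrt I\ge(\lambda-o(1))\,GM^{5/2}\ln N .$$

Now choose $\tau=(1-y^2)^2$, where $u=(2+3y-y^3)/4$ and $-1\le y\le1$. Then $d\tau/du=-16y/3$, and the two integrals equal $4/5$ and $256/45$. Hence $\lambda^2=9/125$, which proves (22).

For unequal masses $\sigma\le M\ln N$ and $J\le M^3/12$, so the upper bound in (22) holds for them as well.

## 7. Application to a triple model of the Local Group

Take two galaxies of equal mass $m$ and a third of mass $\varepsilon m$, with $\varepsilon\le1$. The relevant Euler line is symmetric, so $K_E=Gm^{5/2}(1+4\varepsilon)/\sqrt2$. Theorem 1 gives the exact limit

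$$L_{lim}^{(3)}=(1+4\varepsilon)^{2/3}\,L_{lim}^{(2)}, \tag{23}$$

where $L_{lim}^{(2)}$ is the value (1) for the two large galaxies alone.

For illustration, take $m=10^{12}M_\odot$, $\varepsilon=0.1$ and $H=60\ \mathrm{km\,s^{-1}Mpc^{-1}}$. Then

$$L_{lim}^{(2)}\approx3.7\cdot10^{13},\qquad L_{lim}^{(3)}\approx4.6\cdot10^{13}\quad\text{in units of }M_\odot\,\mathrm{Mpc\ km\,s^{-1}}.$$

The third galaxy raises the limit by 25%. Adding its mass to one of the large galaxies and using (1) would raise it by only 8%, so that procedure does not give a valid bound for the triple.

Above the value (23), no collision-free motion keeps all three galaxies together, whatever their energy or inclinations. By Theorem 3, the same is true for any dark energy model with the same $\bar H$.

## 8. Conclusions

1. The $N$-body problem admits a measure of size that obeys the two-body radial equation as an inequality, Eq. (11). Its coefficients depend only on the masses, $L$ and the background, however close the bodies come to one another.

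2. For three bodies with any masses, finite motions exist exactly for $0\le L\le L_*(K_E,H)$. The limit is attained by the Euler line with the lightest body in the middle, rotating with $\Omega^2=\Lambda c^2$.

3. For every $N$ there is a finite limiting angular momentum, bounded explicitly by (3) and (4). For equal masses and fixed total mass it grows as $(\ln N)^{2/3}$, with a coefficient determined to within 5%.

4. The upper bounds depend on the expansion law only through its mean rate $\bar H$. Above the limit, the size of the system grows at least as fast as $a(t)e^{-H_*t}$, with $H_*<\bar H$.

5. For $N\ge4$ we have not found the exact limit. We conjecture that for equal masses it is attained by the rotating collinear central configuration.

## References

1. G. S. Bisnovatyi-Kogan and M. Merafina, *Two-body problem in presence of cosmological constant*, arXiv:1906.05861.
2. A. Balaguera-Antolínez, C. G. Böhmer and M. Nowakowski, *Scales set by the cosmological constant*, arXiv:gr-qc/0511057.
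3. N. V. Emelyanov and M. Yu. Kovalyov, *Mon. Not. R. Astron. Soc.* **429** (2013) 3477.
4. *Orbital precession and other properties of two-body motion in the presence of dark energy*, arXiv:2409.11427.
5. S. Nesseris and L. Perivolaropoulos, *The fate of bound systems in phantom and quintessence cosmologies*, arXiv:astro-ph/0410309.
6. R. H. Price and J. D. Romano, *In an expanding universe, what doesn't expand?*, arXiv:gr-qc/0508052.
7. M. Carrera and D. Giulini, *Influence of global cosmological expansion on local dynamics and kinematics*, arXiv:0810.2712.
8. *The interface of gravity and dark energy*, arXiv:2407.02044.
9. N. V. Emel'yanov, M. Yu. Kovalev and A. D. Chernin, *Dark energy in the three-body problem: wide triple galaxies*, *Astron. Rep.* **60** (2016).
10. A. Chenciner, *The Lagrange reduction of the N-body problem, a survey*, arXiv:1111.1334.
11. D. Pfenniger, *Angular momentum bounds in particle systems*, arXiv:1912.01002.
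12. C. A. Micchelli, J. M. Morales and M. Pontil, *Adv. Comput. Math.* **38** (2013) 455.
13. E. Sandier, *J. Funct. Anal.* **152** (1998) 379; R. L. Jerrard, *SIAM J. Math. Anal.* **30** (1999) 721.
14. F. R. Moulton, *Ann. Math.* **12** (1910) 1; R. Moeckel, *Lectures on Central Configurations* (Centre de Recerca Matemàtica, 2014).
15. A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd edn. (Springer, 2011).
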